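\documentclass[12pt,a4paper]{article}
\usepackage{a4,amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{quest}[theor]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theor]{Remark}

\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\CO}{\mathcal O}
\newcommand{\CE}{\mathcal E}
\newcommand{\mP}{\mathbb P}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\ft}{\mathfrak t}
\title{Chern numbers and the isotrivial cover\\ in the Mordell-Lang conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y$ be a normal $d$-dimensional subvariety of an abelian variety in characteristic $p$, with trivial stabiliser, which satisfies the density hypothesis of the Mordell-Lang conjecture. We prove that $Y$ is defined over a finite field as soon as its cotangent Chern-Mather numbers satisfy $c_1c_{d-1}<(p+1)c_d$. We show that the constant $p+1$ is optimal for every $p$ and every $d\geqslant2$. For smooth $Y$, we replace R\"ossler's condition $p>d^2c_1^d$ by $p^2>c_1^d$, and by $p\geqslant d(3d-1)/2$ if the embedding lifts to characteristic $0$. No condition on $p$ is needed if the normal bundle is ample.
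\end{abstract}

\section{Introduction}

Fix an algebraically closed field $F$ of characteristic $p>0$ and write $k$ for the algebraic closure of $\mathbb F_p$ in $F$. We consider an abelian variety $B$ over $F$ and an integral closed subscheme $Y\subseteq B$ of dimension $d\geqslant1$, subject to the following hypothesis.
\begin{itemize}
\item[(ML)] The scheme-theoretic translation stabiliser $\Stab(Y)$ is trivial, and $Y\cap\Lambda$ is dense in $Y$ for some subgroup $\Lambda\subseteq B(F)$ such that $\Lambda\otimes\mZ_{(p)}$ is finitely generated over $\mZ_{(p)}$.
\end{itemize}
The varieties satisfying (ML) are described by the Mordell-Lang conjecture, which we quote in the form given in \cite[Th.~1.1]{RMM}.

\begin{theor}[Hrushovski \cite{Hr}]\label{thH}
Assume {\rm (ML)}. There are an abelian variety $A$ over $k$, an integral closed subscheme $Y'\subseteq A$ and a homomorphism $h:A_F\to B$ with finite kernel, such that $h(Y'_F)$ is a translate of $Y$.
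\end{theor}

Call $Y$ \emph{isotrivial} if it has a model over $k$, or equivalently over a finite field. Theorem \ref{thH} provides an isotrivial finite cover of $Y$. It does not say that $Y$ is isotrivial, because $\ker h$ need not be defined over $k$. The main theorem of R\"ossler's article \cite{R} asserts that a smooth $Y$ satisfying (ML) is isotrivial if
\begin{equation}\label{eqR}
p>d^2\int_Yc_1(\Omega_Y)^d.
\end{equation}
He also proves isotriviality when $\Omega_Y$ is strongly semistable, and he bounds the degree of the cover in terms of the slopes of $\Omega_Y$. Gillet and R\"ossler \cite{GR} obtain the same condition \eqref{eqR} for varieties with ample cotangent bundle over function fields of curves. The ordinary case of the Mordell-Lang conjecture had been treated earlier by Abramovich and Voloch \cite{AV}.

To state our results, let $\widehat Y\to Y$ be the Nash blow-up. It is the closure of $Y^{\sm}$ in the Grassmannian of rank $d$ quotients of $\Omega_Y$, and it carries a tautological bundle $\widehat\Omega$ extending $\Omega_{Y^{\sm}}$. We write $c_i:=c_i(\widehat\Omega)$, and $\int$ for the degree on $\widehat Y$. If $Y$ is smooth, then $c_i=c_i(\Omega_Y)$ and $\int c_d=(-1)^d\chi(Y)$, where $\chi(Y)$ is the $\ell$-adic Euler characteristic. In that case $\int c_d\geqslant1$ (see Theorem \ref{thW}).

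\begin{theor}\label{thA}
Assume {\rm (ML)} and let $Y$ be normal. If
$$\int c_1c_{d-1}<(p+1)\int c_d,$$
then $Y$ is isotrivial. The same conclusion holds if the $p$-rank of $B$ is at least $\dim(B)-3$.
\end{theor}

Neither the constant $p+1$ nor the number $3$ can be increased.

\begin{theor}\label{thS}
Let $F\neq k$ and $d\geqslant2$. There are a supersingular abelian variety $B$ of dimension $d+2$ over $F$ and a normal $d$-dimensional $Y\subseteq B$ satisfying {\rm (ML)}, with only isolated hypersurface singularities, such that
$$\int c_1c_{d-1}=(p+1)\int c_d>0$$
and $Y$ is not birational to an isotrivial variety.
\end{theor}

In the setting of \cite{R}, we obtain the following.

\begin{theor}\label{thB}
Assume {\rm (ML)} and let $Y$ be smooth. Then $Y$ is isotrivial in each of the following cases:
\begin{itemize}
\item[\rm (a)] $\int c_1^d<(1+(d-1)p)\,|\chi(Y)|$;
\item[\rm (b)] $\int c_1^d<p^2$;
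\item[\rm (c)] $p\geqslant d(3d-1)/2$, and $Y$ is a specialisation of a smooth subvariety of an abelian variety in characteristic $0$;
\item[\rm (d)] the normal bundle of $Y$ in $B$ is ample.
\end{itemize}
\end{theor}

\begin{remark}
Case (b) replaces the right-hand side of \eqref{eqR} by $(\int c_1^d)^{1/2}$. Condition (a) and the inequality of Theorem \ref{thA} are unchanged under finite \'etale covers, whereas the bound in \eqref{eqR} grows with the degree of the cover. It is observed in \cite{R} that, for a variety coming from characteristic $0$, condition \eqref{eqR} excludes only finitely many primes. By (c), the primes of good reduction to be excluded are bounded in terms of $d$ alone. Case (d) covers, for every $p$, the smooth complete intersections of ample divisors.
\end{remark}

Our method is as follows. Unlike \cite{R}, we take Theorem \ref{thH} as given. If $Y$ is not isotrivial, we move $\ker h$ along a generic formal arc and extract a Frobenius-linear endomorphism $\sigma$ of $\Omega_Y$. Endomorphisms of this kind are also the obstruction in \cite{R}, where they are excluded by slope estimates. The new point is that our $\sigma$ has square zero and preserves the space of translation-invariant forms. The Chern number inequality then comes from restricting $\sigma$ to the curve swept out by the zeros of a pencil of such forms. For Theorem \ref{thS}, we combine Moret-Bailly's quotients by a varying $\alpha_p$ \cite{MB} with curves of Tango-Raynaud type \cite{Ra}.

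The varieties of Theorem \ref{thS} are singular, and we do not settle the following question.

\begin{quest}
Is every smooth $Y$ satisfying {\rm (ML)} isotrivial?
\end{quest}

Section \ref{secmain} states the two technical results behind Theorem \ref{thA}, and a bound for the degree of the cover. Section \ref{secvb} contains the Chern class inequalities, and $\sigma$ is constructed in section \ref{secop}. Theorems \ref{thA} and \ref{thB} are deduced in section \ref{secpf}. Theorem \ref{thS} is proved in section \ref{secex}.

{\bf Notational conventions.} Let $q=p^n$. We write $X^{(q)}$ for the Frobenius twist of a scheme or vector space $X$, and $\Fr^n:X\to X^{(q)}$ for the relative Frobenius morphism. An additive map $\sigma$ is \emph{$q$-linear} if $\sigma(fs)=f^q\sigma(s)$. A $q$-linear map between vector bundles is the same as a linear map from the $n$-th absolute Frobenius pull-back of the source, so it can be pulled back along any morphism. Projective bundles parametrise lines. Tangent spaces of an abelian variety are identified with its Lie algebra by translation.

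\section{Main technical results}\label{secmain}

\begin{theor}\label{thop}
Assume {\rm (ML)}, and let $Y$ be normal and not isotrivial. After a translation, the embedding of $Y$ lifts along a homomorphism of abelian varieties $B_1\to B$ with finite kernel, in such a way that the following holds. Let $V$ be the image of $H^0(B_1,\Omega_{B_1})$ in $H^0(Y^{\sm},\Omega_Y)$. Then $\Stab_{B_1}(Y)=0$, and there are a power $q>1$ of $p$, a model of $Y\subseteq B_1$ over a field $K$ with $k\subseteq K\subseteq F$, and a $q$-linear map $\sigma:V\to V$ defined over $K$, such that:
\begin{itemize}
\item[\rm (a)] $\sigma^2=0$ and $\dim\sigma(V)\geqslant2$.
\item[\rm (b)] If $\omega\in V$ vanishes at $y\in Y^{\sm}(F)$, so does $\sigma\omega$. Hence $\sigma$ induces a $q$-linear endomorphism of $\widehat\Omega$.
\item[\rm (c)] Suppose that $Y$ is smooth. If $f:Y\to C$ is a morphism onto a curve, defined over $K$, with $f_*\CO_Y=\CO_C$, then $\sigma$ kills the image of $f^*\Omega_C$ in $\Omega_Y$.
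\item[\rm (d)] There are a projective variety $Y'$ over $k$ and a finite surjective morphism $Y'_F\to Y$ such that $F(Y'_F)^q\subseteq F(Y)$.
\item[\rm (e)] The $p$-rank of $B$ is at most $\dim(B)-4$.
\end{itemize}
\end{theor}

\begin{prop}\label{propineq}
Let $\CE$ be a globally generated vector bundle of rank $d$ on an integral projective $F$-variety $X$ of dimension $d$. If $\CE$ has a non-zero $q$-linear endomorphism $\sigma$ with $\sigma^2=0$, then
$$\int_Xc_1(\CE)c_{d-1}(\CE)\geqslant(q+1)\int_Xc_d(\CE).$$
\end{prop}

\begin{remark}
Let $Y$ be as in Theorem \ref{thop} and suppose that $\int c_d>0$. The two results together show that $Y$ has a purely inseparable isotrivial cover of degree at most
$$q^d\leqslant\Big(\frac{\int c_1c_{d-1}}{\int c_d}-1\Big)^d.$$
\end{remark}

\section{Chern numbers of globally generated bundles}\label{secvb}

Let $X$ be an integral projective $F$-variety of dimension $d$. Let $\CE$ be a vector bundle of rank $d$ on $X$, generated by a subspace $V\subseteq H^0(X,\CE)$ of dimension $v$. In this section, $c_i$ means $c_i(\CE)$.

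The Schur polynomials of degree $d$ in the $c_i$ have non-negative integrals \cite[Ex.~12.1.7]{Fu}. Among them are $c_d$ and, if $d\geqslant2$, $c_1c_{d-1}-c_d$. By Pieri's formula, all Chern numbers of $\CE$ are therefore non-negative, and for $d\geqslant2$ we have
\begin{equation}\label{eqschur}
\int c_1^d\geqslant\int c_d+(d-1)\int(c_1c_{d-1}-c_d),\qquad
\int c_1^d\geqslant\int c_1^2c_{d-2}.
\end{equation}

Suppose that $\int c_d>0$. Then $v>d$. Put
$$P:=\{(x,[\omega])\in X\times\mP(V)\ |\ \omega(x)=0\},$$
with projections $\pi:P\to X$ and $\gamma:P\to\mP(V)$. This is the projective bundle of $\ker(V\otimes\CO_X\to\CE)$, so it is integral of dimension $v-1$. With $\zeta:=c_1(\gamma^*\CO(1))$, the definition of Segre classes gives
\begin{equation}\label{eqsegre}
\int_P\zeta^{v-1-a}\,\pi^*c_1^a=\int_Xc_1^ac_{d-a}\qquad(0\leqslant a\leqslant d).
\end{equation}
In particular, $\gamma$ is surjective and generically finite of degree $\int c_d$.

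\begin{lemma}\label{lemcut}
Suppose that $\int c_d>0$ and let $1\leqslant j\leqslant d$. For each $\underline\omega=(\omega_1,\dots,\omega_j)$ in a dense open subset of $V^j$, let a dense open set $U_{\underline\omega}\subseteq X$ be given. Then, for some such $\underline\omega$, there are finitely many integral projective varieties $S_i$ of dimension $j$, integers $m_i>0$, morphisms $\pi_i:S_i\to X$, vector bundles $Q_i$ of rank $j$ on $S_i$ and maps $Q_i\to\pi_i^*\CE$ such that:
\begin{itemize}
\item[\rm (i)] $\omega_1,\dots,\omega_j$ lift to sections of $Q_i$, and $\pi_i(S_i)$ meets $U_{\underline\omega}$;
\item[\rm (ii)] $\sum_im_i\int_{S_i}c_1(Q_i)^{j-a}\,\pi_i^*c_1^a=\int_Xc_1^ac_{d-a}$ for $0\leqslant a\leqslant j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Pi\subseteq\mP(V)$ be the $j$-plane spanned by general $\omega_0,\dots,\omega_j$. The locus where $\gamma$ is not quasi-finite has dimension at most $v-2$, so it meets $\gamma^{-1}(\Pi)$ in dimension less than $j$. Every component $S_i$ of $\gamma^{-1}(\Pi)$ has dimension at least $j$. Hence it has dimension $j$ and maps onto $\Pi$. The class $\zeta^{v-1-j}$ is represented by a cycle $\sum m_i[S_i]$ with $m_i>0$.

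For fixed $\underline\omega$, the closed set $\gamma(\pi^{-1}(X\setminus U_{\underline\omega}))$ has dimension at most $v-2$. The tuples for which it does not contain $[\omega_0]$ are thus dense in $V^{j+1}$, and we may assume that ours is one of them. Each $S_i$ has a point above $[\omega_0]$, so $\pi(S_i)$ meets $U_{\underline\omega}$.

Let $Q_i$ be the pull-back to $S_i$ of the bundle $\langle\omega_0,\dots,\omega_j\rangle\otimes\CO_\Pi/\CO_\Pi(-1)$. By the definition of $P$, evaluation induces a map $Q_i\to\pi_i^*\CE$. Since $c_1(Q_i)=\zeta$, assertion (ii) follows from \eqref{eqsegre}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propineq}]
We may assume that $\int c_d>0$. For general $\omega_1\in V$ we have $\sigma\omega_1\neq0$. Let $U_{\omega_1}$ be the locus where $\sigma\omega_1$ does not vanish. On this locus, $\omega_1$ and $\sigma\omega_1$ are pointwise independent. Indeed, applying $\sigma$ to a relation $a\omega_1(x)+b\sigma\omega_1(x)=0$ gives $a=0$, and then $b=0$.

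Apply Lemma \ref{lemcut} with $j=1$ and normalise the curves $S_i$. The map $Q_i\to\pi_i^*\CE$ and its composition with $\sigma$ give a map
$$Q_i\oplus Q_i^{\otimes q}\to\pi_i^*\CE,$$
which is injective by (i). Its cokernel is globally generated, so it has non-negative degree. Thus $\deg\pi_i^*\CE\geqslant(q+1)\deg Q_i$. Multiply by $m_i$, sum over $i$ and use (ii).
\end{proof}

For the cotangent bundle there is a second inequality, which comes from a Wronskian.

\begin{prop}\label{propwr}
Suppose that $X$ is smooth, that $\CE=\Omega_X$ and that $\int c_d>0$. Let $\sigma$ be a $p$-linear endomorphism of $\Omega_X$ such that $\Omega_X/\ker\sigma$ has rank at least $2$. Then
$$3\int c_1^2c_{d-2}\geqslant p\int c_1c_{d-1}.$$
\end{prop}

\begin{proof}
Write $\Omega=\Omega_X$. Let $J$ be the bundle of first order principal parts of $\Omega$. It is an extension of $\Omega$ by $\Omega^{\otimes2}$, and the jet map satisfies $j^1(fs)=fj^1(s)+df\otimes s$. So $j^1\circ\sigma:\Omega\to J$ is $p$-linear. The bundle $J':=\bigwedge^2J/\bigwedge^2(\Omega^{\otimes2})$ is an extension of $\bigwedge^2\Omega$ by $\Omega^{\otimes3}$.

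For general $\omega_1,\omega_2\in V$, the forms $s_i:=\sigma\omega_i$ are independent over $F(X)^p$. We claim that the image of $j^1s_1\wedge j^1s_2$ in $J'$ is non-zero. This is clear if $s_1\wedge s_2\neq0$. Otherwise $s_2=\lambda s_1$ with $d\lambda\neq0$, and the image is $\pm\,d\lambda\otimes s_1\otimes s_1$.

Apply Lemma \ref{lemcut} with $j=2$, taking for $U_{\underline\omega}$ the locus where this image does not vanish. The second exterior power of $j^1\circ\sigma$ gives a non-zero map $(\det Q_i)^{\otimes p}\to\pi_i^*J'$. Hence $(\det Q_i)^{\otimes p}$ has a non-zero map to $\pi_i^*\bigwedge^2\Omega$ or to $\pi_i^*\Omega^{\otimes3}$.

Each $\bigwedge^r\Omega$ is a subbundle of a sum of copies of $\det\Omega$, because $\bigwedge^{d-r}\Omega$ is globally generated. So $b\,\pi_i^*c_1-p\,c_1(Q_i)$ is effective on $S_i$ for $b=1$ or $b=3$. Intersecting with the nef class $\pi_i^*c_1$, we get
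$$p\int_{S_i}c_1(Q_i)\,\pi_i^*c_1\leqslant3\int_{S_i}\pi_i^*c_1^2.$$
We conclude by Lemma \ref{lemcut}(ii).
\end{proof}

We now turn to smooth subvarieties $X$ of abelian varieties, with $\CE=\Omega_X$ and $V$ the space of restrictions of invariant forms.

\begin{theor}[Abramovich, Weissauer]\label{thW}
Let $X$ be a smooth integral closed subvariety of an abelian variety over $F$, with $\Stab(X)=0$. Then $\det\Omega_X$ is ample and $\int c_d>0$.
\end{theor}

The first assertion is \cite[Lemma 6]{Ab}. For the second, the Main Theorem of \cite{We} says that a simple perverse sheaf on an abelian variety, defined over a finitely generated field, has positive Euler characteristic unless it is invariant under a non-zero abelian subvariety. One applies this to $\overline{\mathbb Q}_{\ell,X}[d]$.

\begin{lemma}\label{lem3}
In the situation of Theorem \ref{thW}, if $d\geqslant2$ then $\int c_d\geqslant\min(3,p)$.
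\end{lemma}

\begin{proof}
Let $x$ be the morphism from $P$ to the abelian variety. It is not constant, so $P$ is not rational and $\deg\gamma\neq1$.

Suppose that $\deg\gamma=2$ and that $p$ is odd. Let $\iota$ be the corresponding birational involution of $P$. The map $x+x\circ\iota$ factors rationally through $\mP(V)$, so it is constant. Hence $\iota$ fixes the pull-back $\eta$ of any invariant $2$-form. We may choose $\eta\neq0$, since $P\to X$ is smooth and $d\geqslant2$. On the normalisation of $\mP(V)$ in $F(P)$, the map $x$ is defined in codimension one, so $\eta$ is regular in codimension one. The double cover is tame, so $\eta$ descends to a non-zero regular $2$-form on $\mP(V)$. This is impossible.
\end{proof}

\begin{lemma}\label{lem0}
A smooth $d$-dimensional closed subvariety $X$ of a complex abelian variety satisfies $\int c_1c_{d-1}\leqslant\frac{d(3d-1)}2\int c_d$.
\end{lemma}

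\begin{proof}
A general $1$-form on $X$ has finitely many zeros. The generic Nakano vanishing theorem of Green and Lazarsfeld \cite{GL} then gives $H^i(X,\Omega_X^j\otimes L)=0$ for $i+j<d$ and general $L\in{\rm Pic}^0(X)$. By Serre duality, the same holds for $i+j>d$. So $a_j:=(-1)^{d-j}\chi(X,\Omega_X^j)\geqslant0$. We have $\sum_ja_j=\int c_d$, and the Libgober-Wood identity \cite{LW} reads
$$\sum_{j=0}^d\Big(j-\frac d2\Big)^2a_j=\frac d{12}\int c_d+\frac16\int c_1c_{d-1}.$$
The left-hand side is at most $\frac{d^2}4\int c_d$, which gives the result.
\end{proof}

\section{Proof of Theorem \ref{thop}}\label{secop}

{\bf Step 1. A minimal presentation.} A \emph{presentation} consists of an abelian variety $A$ over $k$, an integral closed subscheme $Y'\subseteq A$, an isogeny $h:A_F\to B_1$ and a homomorphism $u:B_1\to B$ with finite kernel, such that $u$ maps the reduced image $h(Y'_F)$ isomorphically onto a translate of $Y$. Presentations exist by Theorem \ref{thH}. Choose one with $\deg h$ minimal and identify $Y$ with $h(Y'_F)$. The group scheme $G:=\ker h$ is non-zero, since $Y$ is not isotrivial.

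Let $s$ be a scheme-valued point of $\Stab_{B_1}(Y)$. Then $u(s)$ stabilises $u(Y)$, so $u(s)=0$. As $u|_Y$ is a monomorphism, $s=0$. Thus $\Stab_{B_1}(Y)=0$. Passing to Lie algebras, and using that $Y$ is reduced, we get:
\begin{equation}\label{eqstab}
\text{no non-zero vector of $\Lie B_1$ lies in $T_yY$ for a dense set of $y\in Y^{\sm}$.}
\end{equation}

There is no non-zero subgroup scheme $H\subseteq A$ with $H_F\subseteq G$, for otherwise we could replace $A$ by $A/H$. Torsion points of $A_F$ are $k$-rational, so $G$ is infinitesimal. The $k$-rational vectors in $\ker dh$ form a restricted Lie subalgebra of $\Lie A$, and this subalgebra corresponds to a subgroup scheme $H$ of height at most one with $H_F\subseteq G$. Therefore
\begin{equation}\label{eqrat}
\ker dh\cap\Lie A=0\quad\text{in }\Lie A\otimes_kF.
\end{equation}

Let $n\geqslant1$ be minimal with $G\subseteq\ker\Fr^n$, and put $q:=p^n$. There is an isogeny $\phi:B_1\to A_F^{(q)}$ such that
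$$\phi\circ h=\Fr^n,\qquad h^{(q)}\circ\phi=\Fr^n.$$
It maps $Y$ onto $Y'^{(q)}_F$. This proves (d).

Let $\ft\subseteq\Lie B_1$ be the span of the spaces $T_yY$ for $y\in Y^{\sm}(F)$. Its dual is $V$. We claim that
\begin{equation}\label{eqphi}
d\phi(\ft)\neq0.
\end{equation}
Suppose not. Then the pull-back by $\phi|_Y$ of any local function has zero differential. It is thus a $p$-th power in $F(Y)$, and its $p$-th root is regular because $Y$ is normal. So $\phi|_Y=\Fr\circ\phi_1$ for a morphism $\phi_1:Y\to A_F^{(q/p)}$, and $\phi_1\circ h=\Fr^{n-1}$ on $Y'_F$. Let $B_2$ be the image of
$$h_2:=(h,\Fr^{n-1}):A_F\to B_1\times A_F^{(q/p)}.$$
Then $h_2(Y'_F)$ is the graph of $\phi_1$, so $A_F\to B_2\to B$ is a presentation. But $\ker h_2=G\cap\ker\Fr^{n-1}$ is strictly smaller than $G$, which contradicts minimality.

{\bf Step 2. Deformation of the Frobenius morphism.} Choose a subfield $K\subseteq F$, finitely generated over $k$, over which $B_1,h,\phi$ and $Y$ are defined. Let $t_1,\dots,t_r$ be a separating transcendence basis of $K|k$. Choose series $\epsilon_1,\dots,\epsilon_r\in\epsilon k[[\epsilon]]$ which are algebraically independent over $k$, and hence over $F$. By Hensel's lemma, $t_i\mapsto t_i+\epsilon_i$ extends to a $k$-homomorphism
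$$\tau:K\to K[[\epsilon]]\subseteq R:=F[[\epsilon]]$$
which is the identity modulo $\epsilon$. The subfields $\tau(K)$ and $F$ of $F((\epsilon))$ are algebraically independent over $k$. As $k$ is algebraically closed, they are linearly disjoint over $k$.

Denote base change along $\tau:K\to R$ by a superscript $\tau$. Put $\mathcal B:=(B_1^{(q)})^\tau$ and $\mathcal Y:=(Y^{(q)})^\tau$. Since $(A_K^{(q)})^\tau=A_R^{(q)}$, we may form the homomorphism
$$\Phi:=(h^{(q)})^\tau\circ\phi_R:\ B_{1,R}\to A_R^{(q)}\to\mathcal B.$$
It reduces to $\Fr^n$ modulo $\epsilon$. Because $Y'$ is defined over $k$, it restricts to a composite of universal homeomorphisms $Y_R\to Y'^{(q)}_R\to\mathcal Y$.

The map $(dh^{(q)})^\tau$ kills no non-zero vector $w\in\Lie A^{(q)}\otimes_kF$. Indeed, write $w=\sum f_iw_i$, where $w_i\in\Lie A^{(q)}$ and the $f_i\in F$ are linearly independent over $k$. If $\sum f_i\,\tau(dh^{(q)}w_i)=0$, then $dh^{(q)}w_i=0$ for all $i$ by linear disjointness. Hence $w_i=0$ by \eqref{eqrat}.

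Together with \eqref{eqphi}, this shows that $d\Phi|_\ft\neq0$. Write $d\Phi|_\ft=\epsilon^m\Psi$ with $m$ maximal, and let
$$\psi:\ft\to(\Lie B_1)^{(q)}$$
be the reduction of $\Psi$ modulo $\epsilon$. It is non-zero and defined over $K$.

{\bf Step 3. Proof of (a) and (b).} Let $y\in Y^{\sm}(F)$. The $R$-point $\Phi(y)$ lies in the smooth locus of $\mathcal Y/R$. The relative tangent space at this point is a direct summand of $\Lie\mathcal B$ which contains $\epsilon^m\Psi(T_yY)$. It therefore contains $\Psi(T_yY)$. Reducing modulo $\epsilon$, we get
\begin{equation}\label{eqpsi}
\psi(T_yY)\subseteq(T_yY)^{(q)}.
\end{equation}
In particular, $\psi(\ft)\subseteq\ft^{(q)}$. We let $\sigma:V\to V$ be the $q$-linear map corresponding to the transpose $V^{(q)}\to V$.

The first assertion of (b) is dual to \eqref{eqpsi}. It implies that the $q$-linear map $V\otimes\CO_{\widehat Y}\to\widehat\Omega$ given by $\sigma$ kills the kernel of the evaluation map over $Y^{\sm}$. Since $\widehat Y$ is integral, it does so everywhere. This proves (b).

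The homomorphism $(\phi^{(q)})^\tau\circ\Phi=\Fr^n\circ\phi_R$ has zero differential. Dividing by $\epsilon^m$ and reducing, we obtain
\begin{equation}\label{eqker}
\psi(\ft)\subseteq(\ft\cap\ker d\phi)^{(q)}.
\end{equation}
By construction, $\psi$ kills $\ft\cap\ker d\phi$. So $\psi^{(q)}\circ\psi=0$, which means that $\sigma^2=0$. For general $y$ we have $\psi(T_yY)\neq0$. If $\psi(\ft)$ were a line, it would thus lie in $(T_yY)^{(q)}$ for general $y$, contrary to \eqref{eqstab}. This proves (a).

{\bf Step 4. Proof of (c).} The curve $C$ is normal, hence smooth. Consider
$$g:=(f^{(q)})^\tau\circ\Phi:\ Y_R\to(C^{(q)})^\tau.$$
Its special fibre is $\Fr^n\circ f$. Let $\bar\eta$ be a geometric generic point of ${\rm Spec}\,R$, and let $\mathcal L$ be an ample line bundle on $(C^{(q)})^\tau$. For every curve $\Gamma\subseteq Y$, the bundle $g^*\mathcal L$ has the same degree on $\Gamma_{\bar\eta}$ as on $\Gamma$.

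Taking $\Gamma$ inside a fibre of $f$, we see that $g_{\bar\eta}$ contracts that fibre. By the rigidity lemma, $g_{\bar\eta}=\theta\circ f_{\bar\eta}$ for a morphism $\theta$ of smooth projective curves. Taking for $\Gamma$ a curve which dominates $C$, we see that $\deg\theta=q$. The fibres of $g_{\bar\eta}$ are connected, because $\Phi$ is a universal homeomorphism. So $\theta$ is injective on points, and hence purely inseparable of degree $q>1$.

It follows that $dg=0$. Dividing by $\epsilon^m$ and reducing, we get $df^{(q)}\circ\psi=0$ on every $T_yY$. This is dual to (c).

{\bf Step 5. Proof of (e).} The Lie algebra of an abelian variety over $F$ is the direct sum of a semisimple and a nilpotent part for the $p$-operation. The semisimple part is spanned by the fixed vectors, and its dimension is the $p$-rank. The fixed vectors of $\Lie A\otimes F$ are $k$-rational, so $\ker dh$ is nilpotent by \eqref{eqrat}.

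The image of $d\phi$ lies in $\ker dh^{(q)}$, so it is nilpotent too. Consequently, $d\phi$ kills the semisimple part of $\Lie B_1$, and a power of the $p$-operation kills $d\Phi(\ft)$. That power then kills $\Psi(\ft)$ and $\psi(\ft)$. By \eqref{eqker} and (a), the dimension of $\ker d\phi$ exceeds the $p$-rank of $B_1$ by at least $2$. Moreover, the rank of $d\phi$ is at least that of $\psi$, which is at least $2$. So the $p$-rank of $B_1$ is at most $\dim(B_1)-4$. As $B_1$ is an isogeny factor of $B$, this proves (e). \qed

\section{Proof of Theorems \ref{thA} and \ref{thB}}\label{secpf}

Suppose that $Y$ is normal, satisfies (ML) and is not isotrivial. Let $B_1,V,q,K$ and $\sigma$ be as in Theorem \ref{thop}. We show that each of the conditions in the two theorems fails.

{\bf Proof of Theorem \ref{thA}.} The bundle $\widehat\Omega$ is generated by $V$. Proposition \ref{propineq} gives
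\begin{equation}\label{eqmain}
\int c_1c_{d-1}\geqslant(q+1)\int c_d\geqslant(p+1)\int c_d.
\end{equation}
The assertion on the $p$-rank is Theorem \ref{thop}(e). \qed

From now on, $Y$ is smooth. By Theorem \ref{thW}, $c_1$ is ample and $e:=\int c_d=|\chi(Y)|$ is positive. Inequality \eqref{eqmain} then forces $d\geqslant2$.

{\bf Proof of Theorem \ref{thB}(a) and (c).} From \eqref{eqschur} and \eqref{eqmain} we get
\begin{equation}\label{eqvol}
\int c_1^d\geqslant(1+(d-1)q)\,e,
\end{equation}
which excludes (a). Chern numbers are constant in smooth projective families. In case (c), Lemma \ref{lem0} would thus give $\int c_1c_{d-1}\leqslant pe$, contrary to \eqref{eqmain}. \qed

{\bf Proof of Theorem \ref{thB}(b).} We must show that $\int c_1^d\geqslant p^2$. By \eqref{eqvol}, we may assume that $q=p$ and $e<p$. Then $e\geqslant3$ by Lemma \ref{lem3}. The sheaf $\mathcal M:=\Omega_Y/\ker\sigma$ is non-zero and torsion free. If its rank is at least $2$, then \eqref{eqschur}, Proposition \ref{propwr} and \eqref{eqmain} give
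$$\int c_1^d\geqslant\int c_1^2c_{d-2}\geqslant\frac{p(p+1)e}3>p^2.$$

Suppose now that $\mathcal M$ has rank one, and let $M$ be the line bundle $\mathcal M^{\vee\vee}$. By Theorem \ref{thop}(a), the image of $V$ in $H^0(Y,M)$ has dimension at least $2$. It generates $\mathcal M$, so the associated linear system has no fixed component. The map $\sigma$ induces a non-zero map $M^{\otimes p}\to\Omega_Y$. Taking the exterior product with $d-1$ general forms, we see that $c_1-p\,c_1(M)$ is effective. Hence
\begin{equation}\label{eqM}
\int c_1^d\geqslant p\int c_1^{d-1}c_1(M)\geqslant p^2\int c_1^{d-2}c_1(M)^2.
\end{equation}

Choose two members of the linear system which are defined over $K$ and have no common component. If they meet, the last integral is positive and we are done. Otherwise they define a morphism $Y\to\mP^1$ over $K$. Let $f:Y\to C$ be its Stein factorisation. Then $\mathcal M=M=f^*M_C$ with $\deg M_C\geqslant1$. Let $D$ be a scheme-theoretic fibre of $f$. By the first inequality of \eqref{eqM}, it is enough to prove that $\int_Dc_1^{d-1}\geqslant p$.

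Since $f_*\CO_Y=\CO_C$, the inclusion $M^\vee\to T_Y\to\Lie B_1\otimes\CO_Y$ is pulled back from $C$. Along $D$, its image is therefore generated by a constant vector $w\neq0$. By Theorem \ref{thop}(c), the composite $M^\vee\to T_Y\to f^*T_C$ vanishes. So the invariant vector field $w$ is tangent to the scheme $D$. Thus the Frobenius kernel $H$ of $\Stab_{B_1}(D)$ is non-trivial, and its order is divisible by $p$.

The group scheme $H$ acts freely on $D$, and the line bundle $\det N_{D/B_1}\simeq\det\Omega_Y|_D$ is $H$-linearised. This bundle descends along the $H$-torsor $D\to D/H$. Hence the positive integer $\int_Dc_1^{d-1}$ is divisible by the order of $H$. \qed

{\bf Proof of Theorem \ref{thB}(d).} Suppose that $N_{Y/B}$ is ample. Then it has no trivial quotient on any curve, so a non-zero invariant form on $B$ has only finitely many zeros on $Y$. In particular, $H^0(B,\Omega_B)\to H^0(B_1,\Omega_{B_1})$ is injective. It is bijective, because $\dim B_1\leqslant\dim B$. So every non-zero element of $V$ has finitely many zeros.

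Choose a non-zero $\eta\in V$ with $\sigma\eta=0$. There are $y\in Y(F)$ and $\omega\in V$ with
$$\eta(y)\neq0,\qquad\omega(y)=0,\qquad\sigma\omega\neq0.$$
Otherwise the annihilator of $\ker(\sigma|_V)$ in $\ft$, which is non-zero, would lie in $T_yY$ whenever $\eta(y)\neq0$, contrary to \eqref{eqstab}.

The set of $(y',\lambda)\in Y\times\mathbb A^1$ with $(\omega+\lambda\eta)(y')=0$ is locally defined by $d$ equations. It thus has positive dimension at $(y,0)$. Near that point it projects injectively to $Y$, because $\eta(y)\neq0$. By Theorem \ref{thop}(b), the form $\sigma\omega=\sigma(\omega+\lambda\eta)$ vanishes on the image. So it has infinitely many zeros, a contradiction. \qed

\section{Proof of Theorem \ref{thS}}\label{secex}

Fix $t\in F\setminus k$ and a supersingular elliptic curve $E$ over $k$, and identify the Frobenius kernel of $E$ with $\alpha_p$. Put $A_1:=E^2$ and $A_2:=E^d$, and let $j:A_1\to A_2$ be the inclusion of the first two factors. We omit base change from $k$ to $F$ from the notation.

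{\bf Step 1. A curve.} The morphism $\Fr:A_1\to A_1^{(p)}$ is an $\alpha_p^2$-torsor. Locally on the target it has equations $y_i^p=s_i$ $(i=1,2)$, with $\alpha_p^2$ acting on $(y_1,y_2)$ by translation. The $y_i$ are unique up to adding functions on $A_1^{(p)}$. Thus the $dy_i$ glue to a basis of the invariant forms on $A_1$, and the $ds_i$ glue to a basis of those on $A_1^{(p)}$. Moreover, $1,y_1,y_2$ span a subbundle $\mathcal F\subseteq\Fr_*\CO_{A_1}$ of rank $3$.

Choose an ample line bundle $\Theta$ on $A_1^{(p)}$ such that $\mathcal F\otimes\Theta$ is globally generated. Since $3>\dim A_1$, this bundle has a nowhere vanishing section $u_0+u_1y_1+u_2y_2$. Here $u_1$ and $u_2$ are global sections of $\Theta$. Let $C'\subseteq A_1$ be the zero scheme of the corresponding section of $\Fr^*\Theta$. The sections $u_1,u_2$ have no common zero on $C'$, and the differential of the equation is $u_1dy_1+u_2dy_2$. So $C'$ is a smooth curve. It is connected because it is ample.

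Put $C:=C'^{(p)}\subseteq A_1^{(p)}$ and
$$L:=\ker\big((u_1,u_2):\Lie A_1\otimes\CO_C\to\Theta|_C\big),\qquad m:=-\deg L>0.$$
The tangent bundle of $C'$ is the pull-back of $L$. Hence the normal bundle $N_C\simeq\Omega_C$ of $C$ has degree $pm$. The Frobenius kernel $\alpha_L\subseteq\alpha_p^2\times C$ of $L$ preserves the equation of $C'$. It acts freely on the $C$-scheme $C'$, which has degree $p$. So $C'\to C$ is an $\alpha_L$-torsor.

{\bf Step 2. The construction.} Define
$$B_0:=(A_1\times A_2)/G,\qquad G:=\{(ta,-j(a))\ |\ a\in\alpha_p^2\}.$$
Let $h$ be the quotient map, and let $\rho=(\rho_1,\rho_2):B_0\to A_1^{(p)}\times A_2^{(p)}$ be induced by $\Fr$. The homomorphism $A_2\to B_0$ is a closed immersion with quotient $\rho_1$. So $T:=\rho_1^{-1}(C)$ is an $A_2$-torsor over $C$. It is a smooth divisor in $B_0$, of dimension $d+1$.

The morphism $h:C'\times A_2\to T$ is $A_2$-equivariant, so it is the base change of $C'\to C$. It is therefore an $\alpha_L$-torsor for the action $a\cdot(y,x)=(y+ta,x-j(a))$. Consider the abelian scheme
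$$\mathcal A:=(C\times A_2)/j(\alpha_L)$$
over $C$. It is a smooth projective variety defined over $k$. The natural map $C'\times A_2\to\mathcal A$ is invariant under the above action, so it induces a morphism $\nu:T\to\mathcal A$. After base change to $C'$, this is the quotient map by $j(\alpha_L)$. Thus $\nu$ is finite and, at every point over $c\in C$, the kernel of $d\nu$ is the line $j(L_c)\subseteq\Lie A_2\subseteq\Lie B_0$.

Embed $\mathcal A$ in a projective space over $k$. For a hyperplane section $Z$, put $X:=\nu^{-1}(Z)$. A given point $x\in T$ is a singular point of $X$ exactly when the hyperplane contains $\nu(x)$ and the $d$-dimensional image of $d\nu_x$. These are $d+1=\dim T$ independent linear conditions. So for general $Z$, the scheme $X$ has finitely many singular points. The $k$-rational hyperplanes are dense, so we may take such a $Z$ defined over $k$.

Now $X$ is an ample divisor in $T$, of dimension $d\geqslant2$, with isolated singularities. Hence it is normal and integral. It is the image under $h$ of the preimage of $Z$ in $C'\times A_2$. That preimage is defined over $k$, so the torsion points of $B_0$ are dense in $X$.

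{\bf Step 3. The Chern-Mather numbers.} Put $W:=H^0(B_0,\Omega_{B_0})$. On $C$ we have subbundles
$$N_C^\vee\subseteq L^\perp\subseteq W\otimes\CO_C,$$
where $N_C^\vee$ is embedded by $\rho_1^*$ and $L^\perp$ is the annihilator of $j(L)$. Their degrees are $-pm$ and $-m$. So $\mathcal H:=L^\perp/N_C^\vee$ has rank $d$ and degree $(p-1)m$. Its pull-back to $T$ is the image of $\nu^*\Omega_{\mathcal A}\to\Omega_T$.

The differential of the equation of $X$ in $T$ thus defines a $C$-morphism
$$g:X^{\sm}\to\Sigma:=\mP(\mathcal H),\qquad g^*\CO(1)\simeq\CO_T(X)|_{X^{\sm}}.$$
A general fibre of $X\to C$ is projective of dimension $d-1$ and lies in $X^{\sm}$. Since $\CO_T(X)$ is ample, $g$ is finite on such a fibre. As $\dim\Sigma=d$, it follows that $g$ is dominant and generically finite.

Let $\mathcal N\subseteq W\otimes\CO_\Sigma$ be the preimage in $L^\perp$ of $\CO(-1)\subseteq\mathcal H$. The conormal bundle of $X^{\sm}$ in $B_0$ is $g^*\mathcal N$. Hence the closure of the graph of $g$ dominates the Nash blow-up of $X$, and on it $\widehat\Omega$ is the pull-back of $\CE:=(W\otimes\CO_\Sigma)/\mathcal N$. With $\xi:=c_1(\CO(1))$ and $\beta:=c_1(N_C)$, we have
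$$c(\CE)=\frac1{(1-\xi)(1-\beta)},\quad\beta^2=0,\quad
\int_\Sigma\xi^d=-(p-1)m,\quad\int_\Sigma\xi^{d-1}\beta=pm.$$
Therefore
$$\int_\Sigma c_d(\CE)=\int_\Sigma(\xi^d+\xi^{d-1}\beta)=m$$
and
$$\int_\Sigma c_1(\CE)c_{d-1}(\CE)=\int_\Sigma(\xi^d+2\xi^{d-1}\beta)=(p+1)m.$$
The corresponding numbers of $X$ are $m\deg g$ and $(p+1)m\deg g$.

{\bf Step 4. The stabiliser.} A non-zero invariant vector field tangent to $X$ would give a surjection $\widehat\Omega\to\CO$, and so $\int c_d=0$. Hence $S:=\Stab(X)$ is finite and \'etale. Its order is prime to $p$, because $B_0$ is supersingular. Put
$$B:=B_0/S,\qquad Y:=X/S.$$
Then $\Stab(Y)=0$. Since $X\to Y$ is \'etale, $Y$ is normal with isolated hypersurface singularities, and it satisfies $\int c_1c_{d-1}=(p+1)\int c_d>0$. The torsion subgroup $\Lambda$ of $B(F)$ meets $Y$ densely, and $\Lambda\otimes\mZ_{(p)}=0$. So (ML) holds.

{\bf Step 5. Non-isotriviality.} Suppose that $Y$ is birational to $Y_{0,F}$ for a variety $Y_0$ over $k$. The homomorphism $|S|\cdot\rho$ factors through $B$. It gives a rational map from $Y_{0,F}$ to $A_1^{(p)}\times A_2^{(p)}$. Up to translation, this map is defined over $k$. Indeed, it factors through the Albanese variety of $Y_0$, and $F$-homomorphisms between abelian varieties over $k$ are defined over $k$. Since $|S|$ is prime to $p$, it follows that the space
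$$I:=\{\omega\in H^0(A_1^{(p)}\times A_2^{(p)},\Omega)\otimes_kF\ |\ \rho^*\omega=0\text{ on }X^{\sm}\}$$
is defined over $k$.

Let $x_i^p=s'_i$ $(i=1,2)$ be local equations as in Step 1 for the first two factors of $A_2$. The function $z_i:=y_i+tx_i$ is $G$-invariant, so it is a local function on $B_0$. We have $\rho^*(s_i+t^ps'_i)=z_i^p$, and hence $ds_i+t^pds'_i\in I$. As $t^p\notin k$, this forces $ds_1,ds_2\in I$.

Thus $X\to C$ has zero differential. The conormal line of $X^{\sm}$ in $T$ is then the pull-back of $\Omega_C$ at every point, so $g$ is constant on the fibres of $X^{\sm}\to C$. This contradicts Step 3, since $d\geqslant2$. \qed

\end{document}
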